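\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CYB}{CYB}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Classification of quantum groups and the Killing form of the classical double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be a simple complex Lie algebra and $\KK=\CC((\hbar))$. Kadets, Karolinsky, Pop and Stolin showed that the double of a Lie bialgebra structure on $\g(\KK)$ is $\g(\KK)\otimes A$ for one of three quadratic algebras $A$. They described the corresponding structures by quasi-Frobenius subalgebras, Belavin--Drinfeld cohomologies and twisted Belavin--Drinfeld cohomologies. We give a short proof of this theorem. The algebra $A$ is generated by the ratio of the Killing form of the double to its canonical form. Consequently, neither root-graded Lie algebras nor Lie algebra cohomology are needed. The untwisted and twisted cases are then settled by one argument, for all $\g$ and all gauge groups. We also compute both cohomologies without using Steinberg's theorem.
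\end{abstract}

\section{Introduction}

Quantum groups go back to Kulish and Reshetikhin \cite{KR} and took their general form in the work of Drinfeld \cite{D} and Jimbo \cite{Jim}. The quantization theorem of Etingof and Kazhdan \cite{EK} turns the study of quantum groups lying over a simple complex Lie algebra $\g$ into the study of Lie bialgebra structures on $\g\otimes\CC[[\hbar]]$. After inverting $\hbar$ one is led to classify such structures on $\g(\KK)=\g\otimes_{\CC}\KK$, where $\KK=\CC((\hbar))$. This problem was solved by Kadets, Karolinsky, Pop and Stolin \cite{KKPS}. Our purpose is to simplify the proof of their theorem.

Fix a connected complex algebraic group $G$ whose Lie algebra is reductive with semisimple part $\g$. Two cobrackets on $\g(\KK)$ are \emph{gauge equivalent} if they are conjugate under $G(\KK)$. The theorem of \cite{KKPS} has three parts.

First, the classical double of any Lie bialgebra structure on $\g(\KK)$ is $\g(\KK)\otimes_{\KK}A$. Here $A$ is $\KK[\varepsilon]$ with $\varepsilon^2=0$ (Case I), or $\KK\oplus\KK$ (Case II), or $\KK[j]$ with $j^2=\hbar$ (Case III). Second, the structures in Case I correspond to quasi-Frobenius subalgebras of $\g(\KK)$. Third, over $\Kb$ every other structure comes from an $r$-matrix $r$ in the Belavin--Drinfeld list \cite{BD}. The gauge classes lying over $r$ are in bijection with a cohomology set $H^1_{BD}(G,r)$ in Case II, and with a twisted cohomology set $\overline{H}^1_{BD}(G,r)$ in Case III. In \cite{KKPS} Case III is treated for $\g=sl(n)$. We prove the three parts, for all $\g$ and $G$, as Corollary \ref{cases}, Proposition \ref{frob} and Theorem \ref{main}.

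In \cite{KKPS} the form of the double is deduced from \cite{MSZ} and from the theory of root-graded Lie algebras \cite{BZ}. The shortest other route known to us is the one followed over $\mathbb{R}$ by Andruskiewitsch and Jancsa \cite{AJ}; see also \cite{Pan} for the real doubles. It produces an $r$-matrix by Whitehead's lemma, uses the fact that $(\Lambda^3\g)^{\g}$ is one-dimensional, and then computes the double from the $r$-matrix. For Cases II and III, \cite{KKPS} analyses the Jordan decomposition and the generalized eigenspaces of the $r$-matrices. The cohomological treatments \cite{PS}, \cite{KPS} quote that analysis, together with the uniqueness part of the Belavin--Drinfeld classification. An approach by faithfully flat descent is given in \cite{AP}.

Our main simplification concerns the double. It carries two invariant forms, the canonical form and its own Killing form. It is a standard fact that the ratio $u$ of two invariant forms commutes with the adjoint action. The point, which we have not seen elsewhere, is that a trace computation on $\g(\KK)$ shows that the double equals $\g(\KK)\oplus u\,\g(\KK)$. Schur's lemma then gives $A=\KK[u]$. The dual Lie algebra is a graph in this decomposition, and the operator defining the graph is the $r$-matrix. This settles the first part and supplies the $r$-matrix in all three cases at once.

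For the third part we replace the spectral analysis by an observation due to Andruskiewitsch and Jancsa \cite[proof of Lemma 2.1]{AJ}: the Lie bracket maps every Belavin--Drinfeld matrix to the same regular element. We include its proof. Cases II and III then differ only by a sign. Besides textbook facts on root systems and Manin triples, the only result we quote for the theorem is the existence part of the Belavin--Drinfeld classification, on which its statement rests. No result of \cite{KKPS} is used.

The proof is complete at the end of Section \ref{sec4}. In the last section we express both cohomologies through the group of components of the centralizer of $r$. This is an explicit form of results of \cite{PS}, \cite{KPS}, which rely on Steinberg's theorem. It recovers the cohomology sets computed with matrices in Sections 5--9 of \cite{KKPS}.

\section{Lie bialgebra structures on $\g(\KK)$}

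Put $L=\g(\KK)$. Let $K$ be its Killing form and $\Omega$ the Casimir tensor. We identify $a\otimes b\in L\otimes L$ with the operator $x\mapsto K(a,x)b$. Then $\Omega$ is the identity and $r^{21}$ is the adjoint of $r$. We write $\partial r(a)=[r,a\otimes1+1\otimes a]$. By Schur's lemma for $\g$ and extension of scalars, an operator on $L$ commuting with $\ad L$ is a scalar.

We recall the language of Manin triples \cite{D}, \cite{ES}. The double $D=L\oplus L^*$ of a Lie bialgebra structure is a Lie algebra with a non-degenerate invariant symmetric form $Q$, in which $L$ and $L^*$ are Lagrangian subalgebras. Conversely, in any Lie algebra with such a form, a Lagrangian subalgebra $W$ complementary to the Lagrangian subalgebra $L$ defines a Lie bialgebra structure $\delta$ on $L$ by
\[Q(\delta(a),v\otimes w)=Q(a,[v,w]),\qquad a\in L,\quad v,w\in W,\]
and the given Lie algebra is the double of $\delta$.

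For $c\in\KK$ let $A_c=\KK[u]/(u^2-c)$. We equip $L\otimes A_c=L\oplus uL$ with the invariant form
\[Q_c(x+uy,\,x'+uy')=K(x,y')+K(y,x').\]

\begin{thm}\label{double}
The double $(D,Q)$ of any Lie bialgebra structure on $L$ is isomorphic to $(L\otimes A_c,Q_c)$ for some $c\in\KK$, by an isomorphism which is the identity on $L$.
\end{thm}

\begin{proof}
Let $\kappa$ be the Killing form of $D$. Define an operator $u$ on $D$ by $Q(ua,b)=\frac12\kappa(a,b)$. Both forms are symmetric and invariant, so $u$ is self-adjoint and
\begin{equation}\label{centroid}
u[a,b]=[ua,b]=[a,ub],\qquad a,b\in D.
\end{equation}
The $L$-module $D$ has the submodule $L$ with quotient $L^*$. Each of these contributes $K$ to the restriction of $\kappa$ to $L$. Hence
\begin{equation}\label{trace}
Q(ux,y)=K(x,y),\qquad x,y\in L.
\end{equation}
Since $Q(L,L)=0$ and $K$ is non-degenerate, $ux\in L$ forces $x=0$. Therefore $D=L\oplus uL$.

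By \eqref{centroid} and Schur's lemma there are $p,q\in\KK$ with $u^2x=px+2q\,ux$ for all $x\in L$. Replace $u$ by $u-q$. All the above properties persist, and now $u^2x=cx$ with $c=p+q^2$. Thus $[ux,uy]=c[x,y]$ and $Q(ux,uy)=c\,Q(x,y)=0$ for $x,y\in L$. Together with \eqref{centroid} and \eqref{trace}, these are the bracket and the form of $L\otimes A_c$.
\end{proof}

A non-zero Laurent series is a square or $\hbar$ times a square, according to the parity of its order. This gives the three cases.

\begin{cor}\label{cases}
The double is $L\otimes A$, where $A=\KK[\varepsilon]$ if $c=0$, $A=\KK\oplus\KK$ if $c\in(\KK^*)^2$, and $A=\KK[j]$ if $c\in\hbar(\KK^*)^2$.
\end{cor}

These three Lie algebras are pairwise non-isomorphic: the first is not semisimple, the second has two simple factors, and the third is simple.

The subalgebras $W$ are described by the modified Yang--Baxter equation of \cite{STS},
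\begin{equation}\label{mybe}
[tx,ty]+c[x,y]=t\big([tx,y]+[x,ty]\big),\qquad x,y\in L.
\end{equation}
Note that a solution $t$ determines $c$.

\begin{prop}\label{graph}
(i) The Lie bialgebra structures on $L$ are exactly the maps $\partial t$, where $t\in\Lambda^2L$ satisfies \eqref{mybe} for some $c\in\KK$. The double of $\partial t$ is $L\otimes A_c$.

(ii) The map $\partial$ is injective on $\Lambda^2\g(\Kb)$.

(iii) Let $t\in\Lambda^2\g(\Kb)$ and $f^2=4c$, $f\in\Kb$. Then \eqref{mybe} is equivalent to the classical Yang--Baxter equation $\CYB(t+\frac f2\Omega)=0$.
\end{prop}

\begin{proof}
(i) The complements to $L$ in $L\otimes A_c$ are the graphs $W=\{ux-tx: x\in L\}$. Such a graph is Lagrangian if and only if $t$ is skew-symmetric. Since
\[[ux-tx,\,uy-ty]=[tx,ty]+c[x,y]-u\big([tx,y]+[x,ty]\big),\]
it is a subalgebra if and only if \eqref{mybe} holds. Its cobracket is then given by
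\[K(\delta(a),x\otimes y)=-K(a,[tx,y]+[x,ty])=K(\partial t(a),x\otimes y).\]
By Theorem \ref{double}, every Lie bialgebra structure arises in this way.

(ii) If $\partial t=0$, then $t$ is a scalar operator. A skew-symmetric scalar operator is zero.

(iii) For any $r$, the pairing of $\CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$ with $x\otimes y\otimes z$ equals
\[K\big([rx,ry]-r([rx,y]-[x,r^{21}y]),\,z\big).\]
For $r=t+\frac f2$ we have $r^{21}=-t+\frac f2$, and the first argument becomes the difference of the two sides of \eqref{mybe}.
\end{proof}

\section{Lie bialgebra structures in Case I}

Here $c=0$, and the classical description of skew-symmetric $r$-matrices applies (see \cite{ES}). We recall the argument.

\begin{prop}\label{frob}
The Lie bialgebra structures in Case I are in $G(\KK)$-equivariant bijection with the pairs $(F,B)$, where $F\subset L$ is a subalgebra and $B$ is a non-degenerate $2$-cocycle on $F$.
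\end{prop}

\begin{proof}
For a skew-symmetric $t$ we have $\ker t=(tL)^{\perp}$. So the formulas
\[F=tL,\qquad B(v,tz)=K(v,z)\quad(v\in F,\ z\in L)\]
define a subspace $F$ with a non-degenerate skew-symmetric form $B$. Conversely, any such pair determines $t$ by the second formula. Equation \eqref{mybe} with $c=0$ forces $F$ to be a subalgebra. When $F$ is a subalgebra, pairing this equation with $z$ turns it into
\[B([tx,ty],tz)+B([ty,tz],tx)+B([tz,tx],ty)=0,\]
which is the cocycle identity.
\end{proof}

\section{Lie bialgebra structures in Cases II and III and Belavin--Drinfeld cohomologies}\label{sec4}

Choose a Cartan subalgebra $\h\subset\g$, simple roots $\Gamma$, and root vectors with $K(e_\alpha,e_{-\alpha})=1$. Let $\Omega_0$ be the Cartan part of $\Omega$. Let $H\subset G$ be the subgroup acting trivially on $\h$; for reductive $G$ it is a maximal torus. It acts on $e_\alpha$ by a character $e^\alpha$. We write $\Ad_X$ also for the action of $X$ on tensors.

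An \emph{admissible triple} is a bijective isometry $\tau:\Gamma_1\to\Gamma_2$ between subsets of $\Gamma$ which has no periodic points. We extend $\tau$ linearly. The rule $e_{\pm\alpha}\mapsto e_{\pm\tau(\alpha)}$, $\alpha\in\Gamma_1$, defines an isomorphism $\theta$ between the subalgebras generated by these vectors, and $\theta$ preserves $K$. The \emph{Belavin--Drinfeld list} consists of the tensors
\begin{equation}\label{list}
r=r_0+\sum_{\alpha>0}e_\alpha\otimes e_{-\alpha}+\sum_{\alpha>0,\ k\geq1}e_\alpha\wedge\theta^k(e_{-\alpha}).
\end{equation}
The last sum contains the terms for which $\theta^k(e_{-\alpha})$ is defined. The tensor $r_0\in\h(\Kb)^{\otimes2}$ is subject to $r_0+r_0^{21}=\Omega_0$ and $(\tau(\alpha)\otimes1+1\otimes\alpha)(r_0)=0$ for $\alpha\in\Gamma_1$.

We use the theorem of Belavin and Drinfeld \cite{BD}, \cite{ES} in the following form: \emph{the solutions over $\Kb$ of the system $\CYB(r)=0$, $r+r^{21}=\Omega$ are exactly the $G(\Kb)$-conjugates of the tensors \eqref{list}.}

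\begin{defn}
The \emph{centralizer} of $r$ is $C(G,r)=\{Y\in G(\Kb):\Ad_Yr=r\}$.
\end{defn}

The next lemma replaces Theorems 1--3 of \cite{KKPS}. The first paragraph of its proof is the argument of \cite{AJ}.

\begin{lem}\label{rigid}
Suppose that $r$ and $r'$ belong to the list and $\Ad_Yr=r'$ for some $Y\in G(\Kb)$. Then $r=r'$. Moreover,
\[C(G,r)=\{Y\in H(\Kb): e^{\alpha}(Y)=e^{\tau(\alpha)}(Y)\ \text{for all}\ \alpha\in\Gamma_1\}.\]
\end{lem}

\begin{proof}
Apply the equivariant map $a\otimes b\mapsto[a,b]$ to \eqref{list}. It kills $r_0$. It also kills each term of the last sum. Indeed, $\alpha-\tau^k(\alpha)$ has height zero, so it is not a root, and it is non-zero, because otherwise $\tau^k$ would permute the support of $\alpha$. Thus every member of the list is mapped to the same element
\[h=\sum_{\alpha>0}[e_\alpha,e_{-\alpha}].\]
For a positive root $\beta$ we have $\beta(h)=2(\rho,\beta)>0$, where $\rho$ is the half-sum of the positive roots. In particular, the centralizer of $h$ is $\h$.

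Now $\Ad_Yh=h$. So $Y$ normalizes $\h$ and induces an element of the Weyl group which preserves the positive roots. Hence $Y\in H(\Kb)$. Such a $Y$ fixes the first two summands of \eqref{list} and multiplies $e_\alpha\wedge\theta^k(e_{-\alpha})$ by $e^{\alpha-\tau^k(\alpha)}(Y)$. Therefore $r$ and $r'$ have the same Cartan part. They also contain $e_\alpha\otimes e_{-\beta}$ for the same pairs of distinct simple roots. These pairs $(\alpha,\tau^k(\alpha))$ order $\Gamma$ into disjoint chains with successor map $\tau$. So the triples coincide, and $r=r'$.

Finally, $Y\in H(\Kb)$ fixes $r$ if and only if all the above multipliers equal $1$. This gives the formula, since each $\alpha-\tau^k(\alpha)$ is a sum of differences $\beta-\tau(\beta)$ with $\beta\in\Gamma_1$.
\end{proof}

For $\sigma\in\Gal(\Kb/\KK)$ put $s(\sigma)=1$ in the untwisted case and $s(\sigma)=\sigma(j)/j$ in the twisted case. Write $r^{[1]}=r$ and $r^{[-1]}=r^{21}$. For $r$ in the list,
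\begin{equation}\label{sign}
r^{[\pm1]}-\tfrac12\Omega=\pm\big(r-\tfrac12\Omega\big).
\end{equation}

\begin{defn}
Let $r$ belong to the list. An element $X\in G(\Kb)$ is an (untwisted or twisted) \emph{Belavin--Drinfeld cocycle} if
\begin{equation}\label{cocycle}
\Ad_{X^{-1}\sigma(X)}\sigma(r)=r^{[s(\sigma)]}\qquad\text{for all }\sigma\in\Gal(\Kb/\KK).
\end{equation}
Cocycles $X_1$, $X_2$ are \emph{equivalent} if $X_1\in G(\KK)\,X_2\,C(G,r)$. The set of classes is denoted by $H^1_{BD}(G,r)$ in the untwisted case and by $\overline{H}^1_{BD}(G,r)$ in the twisted case.
\end{defn}

When $r$ is defined over $\KK$, as is assumed in \cite{KKPS}, these are the cocycles introduced there. We keep $\sigma(r)$ in \eqref{cocycle} because in Case III one must also allow $r$ which are not defined over $\KK$; see \cite[Section 4]{KPS}.

\begin{thm}\label{main}
Let $r$ belong to the list, and let $f\in\KK^*$ (respectively, $f\in j\KK^*$).

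(i) The map $X\mapsto\delta_X=f\,\partial(\Ad_Xr)$ induces a bijection from $H^1_{BD}(G,r)$ (respectively, $\overline{H}^1_{BD}(G,r)$) onto the set of gauge equivalence classes of Lie bialgebra structures on $\g(\KK)$ which are $G(\Kb)$-conjugate to $f\,\partial r$. All these structures belong to Case II (respectively, Case III).

(ii) Every structure in Case II (respectively, Case III) is obtained from such a pair $(f,r)$. It determines $f$ up to sign and, once the sign is chosen, it determines $r$.

(iii) In Case II the matrix $r$ is defined over $\KK$.
\end{thm}

\begin{proof}
(i) For any $X\in G(\Kb)$ put $t_X=f(\Ad_Xr-\frac12\Omega)$. This tensor is skew-symmetric and $\delta_X=\partial t_X$. By Proposition \ref{graph}(iii), it satisfies \eqref{mybe} with $c=f^2/4\in\KK^*$. Since $\sigma(f)=s(\sigma)f$, formula \eqref{sign} gives
\[\sigma(t_X)-t_X=s(\sigma)f\,\big(\Ad_{\sigma(X)}\sigma(r)-\Ad_Xr^{[s(\sigma)]}\big).\]
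So $X$ is a cocycle exactly when $t_X$ is defined over $\KK$. As $\partial$ is injective and commutes with the Galois action, this happens exactly when $\delta_X$ is defined over $\KK$. Then $\delta_X$ is a Lie bialgebra structure with double $L\otimes A_c$ by Proposition \ref{graph}(i), and Corollary \ref{cases} identifies the case.

Using the injectivity of $\partial$ again, $P\in G(\KK)$ carries $\delta_{X_2}$ to $\delta_{X_1}$ if and only if $\Ad_{PX_2}r=\Ad_{X_1}r$, that is, $X_1\in PX_2\,C(G,r)$.

(ii) Write the given structure as $\partial t$, where $t$ satisfies \eqref{mybe} with $c\neq0$, and choose $f$ with $f^2=4c$. Then $f\in\KK^*$ in Case II and $f\in j\KK^*$ in Case III. By Proposition \ref{graph}(iii) and the Belavin--Drinfeld theorem, $t/f+\frac12\Omega=\Ad_Xr$ with $r$ in the list. Thus $t=t_X$. The structure determines $t$, hence $c$ and $\pm f$. Given $f$, it determines $r$ by Lemma \ref{rigid}.

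(iii) The tensor $\sigma(r)$ belongs to the list, and by \eqref{cocycle} it is conjugate to $r$. Lemma \ref{rigid} gives $\sigma(r)=r$.
\end{proof}

\begin{rem}
In \cite{KKPS} the cobracket is rescaled so that $f=1$ or $f=j$, and $G(\Kb)$-conjugate structures are called $\Kb$-isomorphic. With these conventions, part (i) gives the correspondences of Sections 4 and 7 of that paper. In its Section 7, where $G=GL(n)$, the equivalence of twisted cocycles is defined with all diagonal matrices in place of $C(G,r)$. The two definitions agree, because the finer relation already has at most one class by Corollary \ref{examples}(ii) below.
\end{rem}

\section{Computation of Belavin--Drinfeld cohomologies}

In this section $G$ is reductive, $r$ belongs to the list, and $C=C(G,r)$. By Lemma \ref{rigid}, $C$ is a diagonalizable group defined over $\CC$, with character group
\[M=X^*(H)/\langle\alpha-\tau(\alpha):\alpha\in\Gamma_1\rangle.\]
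Its group of components $\Pi=C/C^\circ$ is dual to the torsion subgroup of $M$.

\subsection{Reduction to the group of components}

The field $\Kb$ is the union of the fields $\CC((\hbar^{1/m}))$ \cite[Chapter IV, \S2]{Ser}. Its automorphism $\gamma:\hbar^{1/m}\mapsto e^{2\pi i/m}\hbar^{1/m}$ has fixed field $\KK$. Since \eqref{cocycle} says that $\sigma$ fixes $t_X$, it suffices to impose it for $\sigma=\gamma$. Put $s=s(\gamma)$.

In the untwisted case let $S=1$. In the twisted case we choose $S$ as in \cite{PS}. Let $w_0$ be the longest element of the Weyl group and $d=-w_0$. The involution of $\g$ given by $e_{\pm\alpha}\mapsto e_{\mp d(\alpha)}$, $\alpha\in\Gamma$, acts on $\h$ as $w_0$, so it is inner. Write it as $\Ad_S$, with $S$ in the derived group of $G(\CC)$. Then $S^2$ is central and has finite order.

The twisted case of the following criterion appears in \cite[Section 4]{KPS}.

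\begin{lem}\label{exist}
If a cocycle exists, then
\begin{equation}\label{star}
\gamma(r)=\Ad_S\,r^{[s]}.
\end{equation}
If \eqref{star} holds, then $S$ normalizes $C$, and $X$ is a cocycle if and only if the element $z(X)=X^{-1}\gamma(X)S^{-1}$ lies in $C$.
\end{lem}

\begin{proof}
The tensor $\Ad_Sr^{[s]}$ belongs to the list. This is obvious for $s=1$. For $s=-1$, note that $\theta$ preserves $K$, so the flip turns the last sum of \eqref{list} into $\sum e_{-\beta}\wedge\theta^{-k}(e_\beta)$. Applying $\Ad_S$, we get the member of the list with the triple $d\tau^{-1}d:d\Gamma_2\to d\Gamma_1$ and Cartan part $\Ad_Sr_0^{21}$.

If a cocycle exists, then $\gamma(r)$ is conjugate to this tensor, and Lemma \ref{rigid} gives \eqref{star}. Assume \eqref{star}. Since $r$, $r^{21}$ and $\gamma(r)$ all have centralizer $C$, the element $S$ normalizes $C$. Condition \eqref{cocycle} for $\gamma$ now reads $\Ad_{z(X)}r^{[s]}=r^{[s]}$.
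\end{proof}

\begin{thm}\label{compute}
Assume \eqref{star}. Then $X\mapsto z(X)$ induces bijections
\[H^1_{BD}(G,r)\cong\Pi,\qquad \overline{H}^1_{BD}(G,r)\cong\Pi/\{p^{-1}SpS^{-1}:p\in\Pi\}\]
in the untwisted and the twisted case, respectively.
\end{thm}

\begin{proof}
Define an automorphism of $C$ by $\varphi(Y)=S\gamma(Y)S^{-1}$. For $P\in G(\KK)$ and $Y\in C$ we have
\begin{equation}\label{change}
z(PXY)=z(X)\,Y^{-1}\varphi(Y).
\end{equation}
Since $\gamma$ acts trivially on $\Pi$, the maps are well defined.

1) \emph{Surjectivity.} We use loop cocycles, in the spirit of \cite{GP}. Every component of $C$ contains a complex point $z$ of finite order. Then $zS$ has finite order, because $(zS)^2=z\cdot SzS^{-1}\cdot S^2$ is a product of commuting elements of finite order. So $zS$ lies in a maximal torus of $G(\CC)$, and $zS=\lambda(e^{2\pi i/m})$ for some $m$ and some cocharacter $\lambda$ of that torus. The element $X=\lambda(\hbar^{1/m})$ satisfies $z(X)=z$.

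2) \emph{Injectivity.} Let $X_1$ and $X_2$ have the same image. By \eqref{change} we may assume that $a=z(X_1)^{-1}z(X_2)$ lies in $C^\circ$. It is enough to show that $a$ lies in the subgroup
\[E=\{Y^{-1}\varphi(Y):Y\in C^\circ\}.\]
Indeed, then $z(X_1Y)=z(X_2)$ for some $Y\in C^\circ$, so $X_2(X_1Y)^{-1}$ is fixed by $\gamma$ and lies in $G(\KK)$.

Choose $m\geq1$ such that $\gamma^m$ fixes $X_1$ and $X_2$. For $z=z(X_i)$ we have
\[1=X_i^{-1}\gamma^m(X_i)=z\,\varphi(z)\cdots\varphi^{m-1}(z)\,S^m.\]
Hence $a\,\varphi(a)\cdots\varphi^{m-1}(a)=1$. Since $\varphi$ acts trivially on $C^\circ/E$, it follows that $a^m\in E$. The group $E$ is divisible, being an image of the torus $C^\circ$. So, multiplying $a$ by an element of $E$, we may assume that $a^m=1$.

Then $a=\exp(2\pi i\lambda)$ for a rational cocharacter $\lambda$ of $C^\circ$. Write $\lambda=\lambda_++\lambda_-$, where $S$ acts on $\lambda_\pm$ by $\pm1$. The element $Y=\hbar^{\lambda_+}\exp(-\pi i\lambda_-)$ of $C^\circ$ satisfies $Y^{-1}\varphi(Y)=a$.
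\end{proof}

\subsection{Classical groups and the Drinfeld--Jimbo $r$-matrix}

Let $r_{DJ}$ be the member of the list with $\Gamma_1=\emptyset$ and $r_0=\frac12\Omega_0$. For $GL(n)$ let $\epsilon_1,\ldots,\epsilon_n$ be the standard characters of $H$. Put $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=\epsilon_n$. The relations $\alpha\sim\tau(\alpha)$ divide $\{\alpha_1,\ldots,\alpha_n\}$ into classes, called strings. As in \cite{KKPS}, the weight of a string is the sum of the indices of its elements, and $N$ is the greatest common divisor of the weights.

\begin{cor}\label{examples}
(i) For every $G$, both cohomologies of $r_{DJ}$ consist of one element.

(ii) For $G=GL(n)$, each cohomology has one element if the corresponding condition \eqref{star} holds, and is empty otherwise.

(iii) For $G=SL(n)$, each cohomology has $N$ elements if \eqref{star} holds. For the Cremmer--Gervais matrix, where $\tau(\alpha_i)=\alpha_{i+1}$ for $i\leq n-2$, both have $n$ elements if $n$ is odd and $n/2$ elements if $n$ is even.

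(iv) For $G=SO(2n)$, $\Gamma_1=\{\alpha_{n-1}\}$, $\tau(\alpha_{n-1})=\alpha_n$ and $r$ defined over $\KK$, the set $H^1_{BD}(G,r)$ has two elements.
\end{cor}

\begin{proof}
(i) Both versions of \eqref{star} hold, and $C=H$ is connected.

(ii) The characters $\alpha_1,\ldots,\alpha_n$ form a basis of $X^*(H)$. So $M$ is free on the set of strings, and $\Pi$ is trivial.

(iii) Here $M$ is the quotient of the free group from (ii) by $\det=\sum_i i\alpha_i$, whose coordinates are the weights. Its torsion subgroup is cyclic of order $N$, generated by $\frac1N\det$. The element $S$ fixes $\det$, so it acts trivially on $\Pi$. For the Cremmer--Gervais triple the weights are $n(n-1)/2$ and $n$. This triple satisfies $d\tau^{-1}d=\tau$. It also determines $r_0$, because two choices differ by an element of the exterior square of the line $\bigcap_{\alpha\in\Gamma_1}\ker(\alpha-\tau(\alpha))\subset\h(\Kb)$. Hence both versions of \eqref{star} hold.

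(iv) In the standard basis of $X^*(H)=\mathbb{Z}^n$ we have $\alpha_n-\alpha_{n-1}=2\epsilon_n$, so $\Pi$ has order $2$.
\end{proof}

The untwisted half of (i) is Conjecture 1 of \cite{KKPS}, first proved in \cite{PS}.

\end{document}
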